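\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage[scale=.75]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\swapnumbers
\newtheoremstyle{stepstyle}{}{}{}{}{}{.}{ }{\thmnumber{#2}.\ \bfseries\thmnote{#3}}
\theoremstyle{stepstyle}
\newtheorem{step}[prop]{}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
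\newcommand{\vect}{\mathrm{vect}_K}
\newcommand{\leqJ}{\preccurlyeq}
\newcommand{\geqJ}{\succcurlyeq}

\title[Relative Betti diagrams from a double complex]{Relative Betti diagrams of functors over posets from a double complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chach\'olski, Guidolin, Ren, Scolamiero, and Tombari showed that Betti diagrams relative to a thin family of functors are computed by Koszul complexes, away from a degeneracy locus for which they gave an upper bound. We give a short, self-contained proof of their theorem. One double complex yields both the standard and the relative Koszul formula. The argument also shows that the upper bound is an equality, and that this equality holds over every finite parameterizing poset.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relative Betti diagrams and Koszul complexes}
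Fix a field $K$ and finite posets $(I,\leq)$ and $(J,\leqJ)$, and write $\vect$ for the category of finite dimensional $K$-vector spaces. A functor $\cT\colon J^\op\to\Fun(I,\vect)$ parameterizes the collection $\cP$ of its nonzero values. In topological data analysis one resolves a functor $M\colon I\to\vect$ by sums of members of such a collection, for instance hooks or rectangles. The multiplicities in a minimal resolution are the relative Betti diagrams $\beta^d_\cP M$.

To $M$ one can also associate the functor $\cR M=\Nat(\cT(-),M)$ on $J$. When $J$ is an upper semilattice, the standard Betti diagrams of $\cR M$ at $a$ are the homology dimensions of a small explicit complex, the Koszul complex $\cK_a\cR M$. It is therefore useful to know for which $a$ these numbers equal $\beta^d_\cP M(\cT(a))$ for all $M$ and $d$. The remaining elements of $J$ form the degeneracy locus. For thin $\cT$, that is, when the canonical maps $\eta_b\colon K(b,-)\to\cR\cT(b)$ are epimorphisms, the main result of \cite{CGRST} (Theorem~5.19 and Corollary~5.20) bounds this locus, and determines it under an additional hypothesis.

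\subsection{Related work}
The proof in \cite{CGRST}, which is the only one we know of, proceeds in stages. The Koszul formula for standard Betti diagrams is proved first, by induction on syzygies, following \cite{CJT}. Next, a left adjoint of $\cR$ is constructed and shown to carry minimal covers to minimal $\cP$-covers. A second induction then compares the standard syzygies of $\cR M$ with the relative syzygies of $M$. Finally, a global Koszul resolution controls the Betti diagrams of the kernels of the maps $\eta_b$. We keep the definitions of that article, and two of its observations: $\cK_a$ is exact, and on a free functor it gives the chains of a simplex. We reprove these and assume none of its results.

Our tools are classical. The double complex is the one used to balance $\operatorname{Tor}$ and $\operatorname{Ext}$ \cite[Section~2.7]{Weibel}. Asashiba \cite{Asashiba} already used balancing to compute relative Betti numbers, with complexes built from minimal approximations instead of parents in $J$. The idea of comparing homological algebra over an algebra and over a quotient by testing on the projectives of the quotient is familiar from the work of Auslander, Platzeck, and Todorov \cite{APT}. Lemma~\ref{L:cone} is the semilattice form of a standard argument for monomial ideals, concerning upper Koszul simplicial complexes \cite[Chapter~1]{MS} and the lcm-lattice \cite{GPW}. Order complexes, which appear in \ref{S:posets}, have long been used to compute $\operatorname{Ext}$ over posets \cite{IZ}.

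\subsection{Results}
We prove both halves of the main result of \cite{CGRST} (Theorem~\ref{T:first} and Corollary~\ref{C:second}). The method is to apply $\cK_a\cR$ to a minimal $\cP$-resolution of $M$, and to compute the homology of the resulting double complex in its two directions (Proposition~\ref{P:key}). This requires no left adjoint, no transfer of minimal covers, no comparison of syzygies, and no global Koszul resolution. Nor is the standard Koszul formula an input: it is the special case in which $\cT$ is the Yoneda embedding.

The proof gives slightly more than was known. The degeneracy locus is \emph{equal} to the set $\bigcup_{b,d}\supp(\beta^d\ker\eta_b)$ that bounds it in \cite{CGRST}, and this remains true when $J$ is not a semilattice (\ref{S:posets}).

\subsection{Organization}
Sections~\ref{S:relative} and~\ref{S:koszul} give the definitions and one lemma each. The main result is proved in Section~\ref{S:main}, and Section~\ref{S:examples} illustrates it. Besides elementary facts about chain complexes, we use only Fitting's lemma and the Krull--Schmidt theorem for objects of finite length \cite{ARS}.

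\section{Relative homological algebra}
\label{S:relative}

For an upset $U\subseteq J$, let $K_U\colon J\to\vect$ be the functor with value $K$ on $U$, value $0$ elsewhere, and identity maps within $U$. The \textbf{free functor} $K(b,-)$ is $K_U$ for $U=\{x\mid b\leqJ x\}$.

\begin{step}[Thinness]
\label{D:thin}
Let $\cT\colon J^\op\to\Fun(I,\vect)$ be a functor, and set
\[
\cP:=\{\cT(b)\mid b\in J,\ \cT(b)\neq0\},\qquad \cR M:=\Nat(\cT(-),M)\colon J\to\vect.
\]
Let $\eta_b\colon K(b,-)\to\cR\cT(b)$ be the natural transformation that corresponds to $\id_{\cT(b)}$ under the Yoneda lemma. At $x\geqJ b$, it sends $1$ to $\cT(b\leqJ x)\colon\cT(x)\to\cT(b)$. (This is the adjunction unit of \cite{CGRST}, written without reference to the left adjoint.) Hence
\[
\ker\eta_b=K_{U_b},\qquad\text{where}\quad U_b:=\{x\geqJ b\mid\cT(b\leqJ x)=0\}.
\]
We call $\cT$ \textbf{thin} if every $\eta_b$ is an epimorphism, and we assume this from now on. Then each member of $\cP$ has endomorphism ring $K$, and so is indecomposable. Moreover, $\cT(a)\cong\cT(b)\neq0$ forces $a\leqJ b\leqJ a$, that is, $a=b$.
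\end{step}

\begin{step}[Covers]
A functor is \textbf{$\cP$-free} if it is isomorphic to a finite direct sum of members of $\cP$. By the Krull--Schmidt theorem, the multiplicities in such a sum are unique, and its direct summands are again $\cP$-free. A \textbf{$\cP$-cover} of $N$ is a morphism $g\colon C\to N$ such that $C$ is $\cP$-free and $\cR g$ is an epimorphism. It is \textbf{minimal} if every endomorphism $h$ of $C$ with $gh=g$ is invertible.

The evaluation $\bigoplus_{A\in\cP}A\otimes\Nat(A,N)\to N$ is a $\cP$-cover. It splits when $N$ is $\cP$-projective in the sense of \cite{CGRST}, so such an $N$ is $\cP$-free and our covers are the same as theirs.

A $\cP$-cover $g\colon C\to N$ of least total dimension is minimal. Indeed, suppose $gh=g$. By Fitting's lemma, $\im h^n$ is a direct summand of $C$ for large $n$. Since $gh^n=g$, the restriction of $g$ to this summand is still a $\cP$-cover. Thus $\im h^n=C$, and $h$ is invertible. Any two minimal $\cP$-covers of $N$ factor through each other, and are therefore isomorphic.
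\end{step}

\begin{step}[Resolutions and Betti diagrams]
\label{D:betti}
Starting from $Z_{-1}:=M$, take minimal $\cP$-covers $C_d\to Z_{d-1}$ with kernels $Z_d$. The composites $\partial\colon C_{d+1}\to Z_d\subseteq C_d$ form the \textbf{minimal $\cP$-resolution} $C\to M$, which is unique up to isomorphism. As $\cR$ preserves kernels, the sequence
\[
\cdots\to\cR C_1\to\cR C_0\to\cR M\to0
\]
is exact. The value $\beta^d_\cP M(A)$ of the \textbf{$d^{\mathrm{th}}$ $\cP$-Betti diagram} is the multiplicity of $A$ in $C_d$.

The Yoneda embedding $\cY\colon J^\op\to\Fun(J,\vect)$, $b\mapsto K(b,-)$, is a particular case. For it, $\cR$ is isomorphic to the identity and every $\eta_b$ is an isomorphism, so $\cY$ is thin. The corresponding diagrams are the \textbf{standard Betti diagrams}. Their values at $K(a,-)$ are denoted by $\beta^dF(a)$.
\end{step}

\begin{lemma}
\label{L:minimal}
Let $C\to M$ be a minimal $\cP$-resolution and $A$ a member of $\cP$. Then $\pi\partial\iota=0$ for all morphisms $\iota\colon A\to C_{d+1}$ and $\pi\colon C_d\to A$, where $d\geq0$.
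\end{lemma}
\begin{proof}
Otherwise $\pi\partial\iota$ is a nonzero scalar, and we may rescale $\pi$ so that $\pi\partial\iota=\id_A$. The endomorphism $h:=\id-\partial\iota\pi$ of $C_d$ commutes with the minimal cover $C_d\to Z_{d-1}$, so it is invertible. But $h\partial\iota=0$ while $\partial\iota\neq0$, a contradiction.
\end{proof}

\begin{step}[Degeneracy locus]
An element $a$ of $J$ is \textbf{nondegenerate} if $\cT(a)\neq0$ and
\[
\beta^d_\cP M(\cT(a))=\beta^d(\cR M)(a)\quad\text{for all } M\colon I\to\vect\text{ and }d\geq0.
\]
The other elements of $J$ form the \textbf{degeneracy locus} of $\cT$.
\end{step}

\section{Koszul complexes of subfunctors}
\label{S:koszul}

Until \ref{S:posets}, we assume that $J$ is an \textbf{upper semilattice}: each nonempty subset has a join. For $X\subseteq J$, we write $\Min X$ for the set of minimal elements of $X$, and $\langle X\rangle$ for the set of joins of nonempty subsets of $X$. A complex is \textbf{acyclic} if its homology vanishes in every degree, including degree $0$.

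\begin{step}[Koszul complexes]
The \textbf{parents} of $a$ are the maximal elements of $\{x\mid x\prec a\}$. Order them linearly. A nonempty set $S$ of parents with a lower bound has a meet $\bigwedge S$, namely the join of its lower bounds. By convention, $\bigwedge\varnothing:=a$. The \textbf{Koszul complex} of $F\colon J\to\vect$ at $a$ is given by
\[
(\cK_aF)_d:=\bigoplus_{S}F({\textstyle\bigwedge S}),
\]
where $S$ runs over the $d$-element sets of parents of $a$ that have a lower bound. On the summand indexed by $S=\{s_0<\dots<s_{d-1}\}$, the differential is $\sum_i(-1)^iF\big(\bigwedge S\leqJ\bigwedge(S\setminus\{s_i\})\big)$. In each degree, $\cK_a$ is a direct sum of evaluations at elements $x\leqJ a$. In particular, it is an additive and exact functor.
\end{step}

\begin{lemma}
\label{L:cone}
Let $U\subseteq J$ be an upset and $a$ an element of $J$.
\begin{enumerate}
\item If $a\in\Min U$, then $\cK_aK_U$ is $K$ concentrated in degree $0$. Otherwise, $H_0(\cK_aK_U)=0$.
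\item If $a\notin\langle\Min U\rangle$, then $\cK_aK_U$ is acyclic.
\end{enumerate}
In particular, $H_d(\cK_aK(b,-))$ is $K$ if $b=a$ and $d=0$, and is $0$ otherwise.
\end{lemma}
\begin{proof}
If $a\notin U$, the complex is zero, so suppose $a\in U$. The sets $S$ of parents of $a$ for which $\bigwedge S$ exists and lies in $U$ form a simplicial complex $\Delta$. Then $\cK_aK_U$ is the augmented chain complex of $\Delta$, with the face $S$ in degree $|S|$. Part (1) follows, because $\Delta$ has a vertex exactly when $a$ is not minimal in $U$.

For (2), let $u$ be the join of the nonempty set $\{c\in\Min U\mid c\leqJ a\}$. We have $u\leqJ a$, and $u\neq a$ by hypothesis, so $u\leqJ s$ for some parent $s$ of $a$. If $S$ is a face of $\Delta$, then $c\leqJ\bigwedge S\leqJ a$ for some $c$ in $\Min U$. Since also $c\leqJ u\leqJ s$, the set $S\cup\{s\}$ is a face. Thus $\Delta$ is a cone with apex $s$, and its augmented chain complex is acyclic.

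The last assertion is the case $\Min U=\{b\}$.
\end{proof}

\section{The degeneracy locus}
\label{S:main}

We use the following elementary fact \cite[Section~2.7]{Weibel}. Suppose that all rows and all columns of a first quadrant double complex have homology only in degree $0$. Then the complex formed by the $0^{\mathrm{th}}$ homologies of the rows, and the one formed by the $0^{\mathrm{th}}$ homologies of the columns, have isomorphic homology. Indeed, both are quasi-isomorphic to the total complex.

\begin{prop}
\label{P:key}
Let $\cT$ be thin. The following conditions on an element $a$ of $J$ are equivalent:
\begin{enumerate}
\item the complex $\cK_a(\ker\eta_b)$ is acyclic for every $b$ in $J$;
\item $\cT(a)\neq0$, and $\beta^d_\cP M(\cT(a))=\dim H_d(\cK_a\cR M)$ for every $M\colon I\to\vect$ and $d\geq0$.
\end{enumerate}
\end{prop}
\begin{proof}
By thinness and the exactness of $\cK_a$, there is a short exact sequence of complexes
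\begin{equation}
\label{E:ses}
0\to\cK_a(\ker\eta_b)\to\cK_aK(b,-)\to\cK_a\cR\cT(b)\to0.
\end{equation}

\noindent$(1\Rightarrow2)$ From \eqref{E:ses} and Lemma~\ref{L:cone} we obtain
\begin{equation}
\label{E:test}
H_d(\cK_a\cR\cT(b))\cong\begin{cases}K&\text{if } b=a\text{ and }d=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $\cT(a)\neq0$. Let $C\to M$ be a minimal $\cP$-resolution, and consider the double complex
\[
E_{p,q}:=(\cK_a\cR C_p)_q,\qquad p,q\geq0.
\]
For fixed $q$, the complex $E_{\bullet,q}$ resolves $(\cK_a\cR M)_q$, because $\cR C$ resolves $\cR M$ (see \ref{D:betti}) and $\cK_a$ is exact. For fixed $p$, by \eqref{E:test}, the complex $E_{p,\bullet}$ resolves the vector space $V_p:=H_0(\cK_a\cR C_p)$, to which each summand $\cT(a)$ of $C_p$ contributes one copy of $K$ and the other summands contribute nothing. Consequently
\[
H_d(\cK_a\cR M)\cong H_d(V)\qquad\text{and}\qquad\dim V_d=\beta^d_\cP M(\cT(a)).
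\]
The matrix entries of $V_{p+1}\to V_p$ are induced by the components $\cT(a)\to\cT(a)$ of the differential $\partial\colon C_{p+1}\to C_p$. These vanish by Lemma~\ref{L:minimal}. Hence $H_d(V)=V_d$, which proves (2).

\smallskip
\noindent$(2\Rightarrow1)$ Let $b\neq a$. The functor $M=\cT(b)$ is its own minimal $\cP$-resolution, so $\cK_a\cR\cT(b)$ is acyclic by (2). The middle term of \eqref{E:ses} is acyclic by Lemma~\ref{L:cone}, and hence so is the left term. For $b=a$, the condition $\cT(a)\neq0$ says that $a\notin U_a$. Then $\ker\eta_a$ vanishes at every $x\leqJ a$, and $\cK_a(\ker\eta_a)=0$.
\end{proof}

For the Yoneda embedding, all the kernels $\ker\eta_b$ are zero, so condition (1) holds at every element. This recovers \cite[Theorem~3.8]{CGRST} for upper semilattices:

\begin{cor}
\label{C:standard}
For all $F\colon J\to\vect$, $a$ in $J$, and $d\geq0$, we have $\beta^dF(a)=\dim H_d(\cK_aF)$.
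\end{cor}

\begin{thm}[Main result, first half]
\label{T:first}
Let $I$ be a finite poset, $J$ a finite upper semilattice, and $\cT\colon J^\op\to\Fun(I,\vect)$ a thin functor. The degeneracy locus of $\cT$ equals
\[
\mathcal G:=\bigcup_{b\in J,\ d\geq0}\supp(\beta^d\ker\eta_b).
\]
\end{thm}
\begin{proof}
By Corollary~\ref{C:standard}, condition (1) of Proposition~\ref{P:key} says that $a\notin\mathcal G$, and condition (2) says that $a$ is nondegenerate.
\end{proof}

\begin{cor}[Main result, second half]
\label{C:second}
In the setting of Theorem~\ref{T:first}, put $\mathcal Z:=\{b\in J\mid\cT(b)=0\}$, and suppose that $\langle\supp(\beta^0\ker\eta_b)\rangle\subseteq\mathcal Z$ for every $b$ in $J$. Then the degeneracy locus of $\cT$ is
\[
\mathcal Z=\bigcup_{b\in J}\langle\supp(\beta^0\ker\eta_b)\rangle,
\]
and for all $M\colon I\to\vect$, $d\geq0$, and $a$ with $\cT(a)\neq0$,
\[
\beta^d_\cP M(\cT(a))=\dim H_d(\cK_a\cR M).
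\]
\end{cor}
\begin{proof}
Recall that $\ker\eta_b=K_{U_b}$. Lemma~\ref{L:cone} and Corollary~\ref{C:standard} give $\supp(\beta^0\ker\eta_b)=\Min U_b$ and $\supp(\beta^d\ker\eta_b)\subseteq\langle\Min U_b\rangle$ for all $d$. The elements of $\mathcal Z$ are degenerate by definition, so by Theorem~\ref{T:first} and the hypothesis,
\[
\mathcal Z\subseteq\mathcal G\subseteq\bigcup_{b\in J}\langle\Min U_b\rangle\subseteq\mathcal Z.
\]
These sets therefore coincide. If $\cT(a)\neq0$, then $a$ is nondegenerate, and Corollary~\ref{C:standard} applied to $\cR M$ gives the formula.
\end{proof}

This completes the proof of the result of \cite{CGRST}. The next paragraph is a supplement to it.

\begin{step}[Arbitrary posets]
\label{S:posets}
The proofs of \ref{P:key}, \ref{C:standard}, and \ref{T:first} use only two properties of $\cK_a$. In each degree it is a direct sum of evaluations at elements $x\leqJ a$, and its homology on free functors is as stated in Lemma~\ref{L:cone}. Over any finite poset $J$, these properties are shared by the bar complex
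\[
(\cB_aF)_d:=\bigoplus_{x_d\prec\cdots\prec x_1\prec x_0=a}F(x_d),\qquad\partial:=\sum_{i=1}^d(-1)^{i-1}\partial_i.
\]
Here $\partial_i$ deletes $x_i$ from the chain, acting by the identity if $i<d$ and by $F(x_d\prec x_{d-1})$ if $i=d$.

The first property is clear. For the second, let $U$ be an upset. If $a\notin U$, then $\cB_aK_U=0$. If $a\in U$, then $\cB_aK_U$ is the augmented chain complex of the order complex of $\{x\in U\mid x\prec a\}$, with chains of $d$ elements in degree $d$. For $K_U=K(b,-)$, this order complex is empty when $b=a$, and is a cone with apex $b$ when $b\prec a$, as required.

Hence \ref{P:key} and \ref{C:standard} with $\cB_a$ in place of $\cK_a$, and Theorem~\ref{T:first} as stated, hold for every finite poset $J$. Explicitly, \emph{$a$ is degenerate if, and only if, there is $b$ such that $a\in U_b$ and the order complex of $\{x\in U_b\mid x\prec a\}$ has nonzero reduced homology over $K$.} The empty complex counts as having nonzero reduced homology, in degree $-1$.
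\end{step}

\section{Examples}
\label{S:examples}

\begin{step}[Lower hooks]
Let $I$ be any finite poset, and give $J=\{(v,w)\in I^2\mid v\leq w\}$ the product order. The lower hooks of \cite{BOO} are parameterized by $\cT(v,w)=K(v,-)/K(w,-)$, with the maps induced by inclusions of free functors. Here $\cR M(v,w)=\ker M(v\leq w)$. Consequently, $\Nat(\cT(v',w'),\cT(v,w))$ is nonzero exactly when $(v,w)\leqJ(v',w')$ and $w\not\leq v'$, in which case it is spanned by the structure map of $\cT$. So $\cT$ is thin, and $\ker\eta_{(v,w)}$ is the free functor $K((w,w),-)$. By \ref{S:posets}, the degeneracy locus is the diagonal of $J$. For upper semilattices $I$, this is the lower hook example of \cite[Section~6]{CGRST}.
\end{step}

\begin{step}[A degenerate element with nonzero value]
Let $I=\{0<1\}$ and $J=\{x\prec y\prec z\}$. Let $\cT$ be the diagram
\[
\cT(z)=(0\to K)\ \hookrightarrow\ \cT(y)=(K\xrightarrow{\id}K)\ \twoheadrightarrow\ \cT(x)=(K\to0).
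\]
This functor is thin, with $U_x=\{z\}$ and $U_y=U_z=\varnothing$. By Theorem~\ref{T:first}, its degeneracy locus is $\{z\}$, although $\cT(z)\neq0$. As the proof of Proposition~\ref{P:key} predicts, a member of $\cP$ witnesses the degeneracy. For $M=\cT(x)$ we have $\beta^1_\cP M=0$, whereas $\cK_z\cR M$ is $K$ concentrated in degree~$1$.
\end{step}

\end{document}
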